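\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{theo}[dfn]{Theorem}
\newtheorem{ex}[dfn]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ten}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cu}{\epsilon}
\newcommand{\cm}{\Delta}
\newcommand{\C}{\mathcal{C}^{\infty}}
\newcommand{\Cc}{\mathcal{C}^{\infty}_{c}}
\newcommand{\Prim}{\mathscr{P}}
\newcommand{\Univ}{\mathscr{U}}
\DeclareMathOperator{\dv}{div}

\title[The Cartier-Gabriel-Kostant theorem for flat Hopf algebroids]
      {The Cartier-Gabriel-Kostant theorem\\ for flat Hopf algebroids}
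\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the Hopf algebroids over a manifold which are twisted
tensor products of an \'etale Lie groupoid and the enveloping algebra of
a locally free Lie-Rinehart algebra, of any rank and with any anchor. In
the projective case, the main condition is that grouplike elements of
the fibers do not collide.
\end{abstract}

\maketitle

\section{Introduction}

A Hopf algebra over a field of characteristic zero is the twisted tensor
product of a group and an enveloping algebra precisely when it is
cocommutative and pointed. Over $\CC$, cocommutativity is enough. This
is the Cartier-Gabriel-Kostant theorem \cite{Car07,Swe69}, which deduces
the multiplicative structure from properties of the coalgebra. Our
purpose is to prove a theorem of the same kind for Hopf algebroids over
the algebra $\Cc(M)$ of a smooth manifold $M$.

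Several cases are known. Nichols \cite{Nic85} worked with a field as the
non-central base. Mr\v{c}un \cite{Mrc07a} characterized the Hopf
algebroids of \'etale Lie groupoids, and Moerdijk and Mr\v{c}un
\cite{MoMrc10} showed that a cocommutative bialgebroid is an enveloping
algebra if its primitive filtration is exhaustive and has projective
subquotients. The result closest to ours is due to Kali\v{s}nik and
Mr\v{c}un \cite{KM13}. They decompose a locally free Hopf
$\Cc(M)$-algebroid $A$ under two hypotheses. First, the module $\Prim(A)$
of primitive elements is locally free of constant finite rank and stable
under the antipode, which forces its anchor to vanish. Second, each stalk
of $A$ is free over the algebra generated by functions and primitive
elements, with the antipode-invariant grouplike germs as a basis. Later
they constructed twisted tensor products for arbitrary Lie algebroids
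\cite{KM22}; these fall outside their structure theorem as soon as the
anchor is non-zero.

In this paper we attach to every $\Cc(M)$-bialgebroid $A$, real or
complex, an \'etale Lie groupoid $\cG(A)$ and a homomorphism
\[
\Theta_{A}\colon\cG(A)\ltimes\Univ(\Prim(A))\to A\;.
\]
In Theorem \ref{main} we show that, for flat $A$, this map is an
isomorphism if and only if $A$ is cocommutative and pointed. Of the first
hypothesis of \cite{KM13} we retain only the flatness of $\Prim(A)$ on
the nowhere dense set where the rank of its anchor jumps. In the
situation of \cite{KM13} this set is empty. We do not know whether this
last assumption is redundant as well.

For projective $A$, the second hypothesis is replaced by conditions on
the fibers, which are ordinary coalgebras over a field. The fibers have
to be cocommutative and pointed, and their grouplike elements have to
form a groupoid in which no sequence of non-units converges to a unit.
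That these elements fit together into smooth sections is then a
conclusion, which rests on Joris' theorem about functions with smooth
square and cube. Even when grouplike elements do collide, and with no
assumption on $\Prim(A)$, the decomposition holds outside a meagre subset
of $M$ if $A$ is countably generated. Examples show that collisions
occur, and that the exceptional set can be dense.

\section{Preliminaries}

We follow the terminology of \cite{KM13}. The field $k$ is $\RR$ or
$\CC$, all functions take values in $k$, and $M$ is a second countable
Hausdorff manifold. Put $R=\Cc(M)$. For $x\in M$ let $N_{x}\subset
I_{x}\subset R$ be the ideals of functions with zero germ and with zero
value at $x$. The ring of germs $\cO_{x}=R/N_{x}$ is local and reduced,
and it is Henselian by the implicit function theorem.

All $R$-modules are locally unital. Such a module $E$ is also a
$\C(M)$-module, and is the module of compactly supported sections of a
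sheaf with {\em stalks} $E_{x}=E/N_{x}E$ \cite{Mrc07b}. Its {\em fibers}
are the vector spaces $E(x)=E/I_{x}E$. We write $a_{x}$ for the germ and
$a(x)$ for the value of $a\in E$. The module $E$ is {\em flat} or {\em
locally free} if all its stalks are flat or free. It is {\em projective}
if it is projective over $\C(M)$, in which case it is locally free. For
example, any direct sum of modules of compactly supported sections of
vector bundles over open subsets of $M$ is projective.

Let $F$ be a flat module over a local ring $(\cO,\fm)$. Since $F$ is a
filtered colimit of free modules, we have:
\begin{enumerate}
\item[(F1)] if $w\in F\setminus\fm F$, then $E\to E\ten F$,
$e\mapsto e\ten w$, is injective for any $\cO$-module $E$;
\item[(F2)] $IF\cap JF=(I\cap J)F$ for any ideals $I,J$ of $\cO$.
\end{enumerate}

An {\em $R$-bialgebroid} (or $R/k$-bialgebra) is a $k$-algebra $A\supset
R$ with local units in $R$, together with a structure $(\cm,\cu)$ of a
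coalgebra in left $R$-modules which extends the canonical one on $R$.
Writing $\cm(a)=\sum a'\ten a''$, one requires
\[
\sum a'f\ten a''=\sum a'\ten a''f,\qquad \cm(ab)=\cm(a)\cm(b),\qquad
\cu(ab)=\cu(a\cu(b))
\]
for $a,b\in A$ and $f\in R$. Cocommutativity is not part of the
definition. Bialgebroids over $\cO_{x}$ are defined in the same way. The
axioms imply
\begin{equation}\label{right}
\cm(af)=\sum a'f\ten a'',\qquad af=\sum\cu(a'f)\,a''\;.
\end{equation}
A {\em Hopf $R$-algebroid} is a bialgebroid with an {\em antipode}, that
is, an involutive anti-automorphism $S$ such that $S|_{R}=\id$ and
$\sum S(a')a''=\cu(S(a))$.

An element $X\in A$ is {\em primitive} if $\cm(X_{x})=X_{x}\ten 1+1\ten
X_{x}$ for all $x$. These elements form a $(k,R)$-Lie algebra (or
Lie-Rinehart algebra) $\Prim(A)$, whose stalk at $x$ consists of all
primitive elements of $A_{x}$. Its anchor sends $X$ to the vector field
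$X(f)=\cu(Xf)=Xf-fX$. We call $x$ {\em regular} if the dimension of the
subspace of $T_{y}M\ten k$ spanned by these vector fields is constant for
$y$ near $x$, and {\em singular} otherwise. This dimension is bounded and
lower semicontinuous, so the regular points form a dense open set.

\'Etale Lie groupoids need not be Hausdorff or second countable. A
bisection $V$ of such a groupoid defines a diffeomorphism
$\tau_{V}\colon s(V)\to t(V)$, and an arrow $g\in V$ acts on germs of
functions by $g\cdot f=f\circ\tau_{V}^{-1}$.

\section{Convolution Hopf algebroids with anchor}

\subsection{The twisted tensor product}

Let $L$ be a $(k,R)$-Lie algebra. The universal enveloping algebras
$\Univ_{x}=\Univ(\cO_{x},L_{x})$ of its stalks \cite{Rin63} are
cocommutative $\cO_{x}$-bialgebroids \cite{MoMrc10}, and are the stalks
of a sheaf $\Univ(L)$ on $M$. An {\em action} on $L$ of an \'etale Lie
groupoid $G$ over $M$ is a continuous action on the sheaf of germs of
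$L$, by isomorphisms of Lie algebras $L_{s(g)}\to L_{t(g)}$ such that
$g\cdot(fX)=(g\cdot f)(g\cdot X)$ and $g\cdot X(f)=(g\cdot X)(g\cdot f)$.
It extends to an action on $\Univ(L)$ by isomorphisms of bialgebroids.

The following construction is the one given for Lie algebroids in
\cite{KM22}. For a bisection $V$ and a section $u$ of $\Univ(L)$ with
compact support in $t(V)$, let $u[V]$ be the formal sum $\sum_{g\in
V}u_{t(g)}\,g$. The {\em twisted tensor product}
\[
G\ltimes\Univ(L)
\]
is the vector space spanned by these formal sums. Its product is given by
$(ug)(vh)=u(g\cdot v)\,gh$ if $s(g)=t(h)$, and by zero otherwise. Its
stalks are
\begin{equation}\label{stalk}
(G\ltimes\Univ(L))_{x}=\bigoplus_{t(g)=x}\Univ_{x}\,g\;,
\end{equation}
and we give each of them the coalgebra structure of a direct sum of
copies of $\Univ_{x}$. Since $G$ acts by isomorphisms of bialgebroids,
$G\ltimes\Univ(L)$ is a cocommutative $R$-bialgebroid. It is generated
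by $R$, the image of $L$ and the elements $f[V]$ with $f\in\Cc(t(V))$.

\subsection{Antipodes}

If the anchor is non-zero, $X\mapsto -X$ does not extend to an antipode.
As for enveloping algebras \cite{KowPos11}, one corrects it by a
divergence. For a positive density $\omega$ on $M$, let $\dv X$ be the
divergence of the anchor of $X\in L$, and define $j(g)\in\cO_{s(g)}$ by
$\tau_{V}^{*}\omega=j(g)\,\omega$, where $g\in V$.

\begin{prop}\label{antipode}
{\rm (i)} There is an antipode on $G\ltimes\Univ(L)$ with
$S(X)=-X-\dv X$ and $S(g)=j(g)g^{-1}$ for $X\in L$ and $g\in G$.

{\rm (ii)} Any antipode $S$ on $G\ltimes\Univ(L)$ is determined by
$\chi=\cu\circ S$, through
\[
S(X)=-X+\chi(X),\qquad S(f[V])=\chi(f[V])\,[V^{-1}]\;.
\]
\end{prop}
\begin{proof}
(i) We have $\dv(fX)=f\dv X+X(f)$ and $\dv[X,Y]=X(\dv Y)-Y(\dv X)$. By
the universal property, the first formula therefore defines an
involutive anti-automorphism of each $\Univ_{x}$ which fixes $\cO_{x}$.
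Put $S(ug)=j(g)(g^{-1}\cdot S(u))\,g^{-1}$. This map is
anti-multiplicative because
\[
j(gh)=j(h)\,(h^{-1}\cdot j(g)),\qquad
j(g)\,(g^{-1}\cdot S(g\cdot v))=S(v)\,j(g)\;.
\]
The first identity is the chain rule. The second need only be checked
for $v=X\in L_{s(g)}$, where it says that the divergence of $X$ with
respect to $j\omega$ is $\dv X+X(j)/j$. The automorphism $S^{2}$ fixes
the generators, so $S^{2}=\id$. The elements $a$ with $\sum
S(a')fa''\in R$ for all $f\in\C(M)$ form a subalgebra which contains the
generators. Hence $\sum S(a')a''$ always lies in $R$, and so it equals
its counit $\sum\cu(S(a')\cu(a''))=\cu(S(a))$.

(ii) The first formula is the antipode axiom for $X$. Choose
$\eta\in\Cc(t(V))$ with $\eta f=f$. The axiom for $a=f[V]$ reads
$S(a)\,\eta[V]=\chi(a)$. Multiply it on the right by
$(\eta\circ\tau_{V})[V^{-1}]$. Since $S(a)\eta^{2}=S(a)$, we get
$S(a)=h[V^{-1}]$ for some $h\in\Cc(s(V))$, and the counit gives
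$h=\chi(a)$.
\end{proof}

\section{The structure of flat Hopf algebroids}

\subsection{Irreducible components}

Let $C$ be a coalgebra over a commutative ring $\cO$, and let $G(C)$ be
the set of all $g\in C$ with $\cm(g)=g\ten g$ and $\cu(g)=1$. Write
$\cm^{n}\colon C\to C^{\ten n}$ for the iterated coproduct, with
$\cm^{0}=\cu$. For $g\in G(C)$ put
\[
\pi_{g}(c)=c-\cu(c)g,\qquad \delta^{n}_{g}=\pi_{g}^{\ten n}\circ\cm^{n},
\qquad C^{g}_{n}=\ker\delta_{g}^{n+1}\;.
\]
We have $C^{g}_{0}=\cO g$, and the modules $C^{g}_{n}$ increase because
$\delta_{g}^{n+1}=(\delta_{g}^{2}\ten\id)\delta_{g}^{n}$ for $n\geq1$.
Their union $C^{g}$ is the {\em component} of $g$. Substituting
$\id=\pi_{g}+g\cu$ in each tensor factor, we obtain
\begin{equation}\label{expand}
\cm^{N}(c)=\sum_{K\subset\{1,\ldots,N\}}\delta_{g}^{|K|}(c)_{K}\;,
\end{equation}
where the subscript means that the tensor is placed in the positions $K$,
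and $g$ in all other positions. If $c\in C^{g}_{n}$, only the terms with
$|K|\leq n$ occur. A cocommutative coalgebra over a field is pointed, in
the usual sense, if and only if it is the sum of its components; over
$\CC$ this is always the case \cite[Chapters VIII, IX]{Swe69}.

\begin{prop}\label{components}
Let $C$ be a flat coalgebra over a reduced local ring $(\cO,\fm)$, and
suppose that $C=\sum_{g\in E}C^{g}$ for some $E\subset G(C)$. Then
$E=G(C)$, the sum is a direct sum of subcoalgebras, and the map
$G(C)\to G(C/\fm C)$ is bijective.
\end{prop}
\begin{proof}
(a) We first show that in any flat coalgebra over a local ring, the
components of grouplike elements $g,g_{1},\ldots,g_{m}$ which are
distinct modulo $\fm$ are independent. Let $c\in
C^{g}_{n}\cap\sum_{i}C^{g_{i}}$ and put
$\Phi=(\delta^{N}_{g_{1}}\ten\cdots\ten\delta^{N}_{g_{m}})\cm^{m}$. By
(\ref{expand}), applied to the summands of $c$ in the $C^{g_{i}}$, we
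have $(\id\ten\Phi)\cm(c)=0$ for large $N$. On the other hand,
$(\delta^{n}_{g}\ten\id)\cm(c)=\delta^{n}_{g}(c)\ten g$. Thus
\[
\delta^{n}_{g}(c)\ten(g-g_{1})^{\ten N}\ten\cdots\ten(g-g_{m})^{\ten N}=0\;,
\]
and $\delta^{n}_{g}(c)=0$ by (F1). Descending on $n$, we find that
$c\in\cO g$ and $\cu(c)=0$, so $c=0$.

(b) Next we show that any two distinct $g,h\in G(C)$ are distinct modulo
$\fm$. Since $\cO$ is reduced, Zorn's lemma gives an ideal $\fp$ which is
maximal among the radical ideals with $g-h\notin\fp C$. If $ab\in\fp$,
then $\fp$ is the intersection of the radicals of $\fp+(a)$ and
$\fp+(b)$, so $\fp$ is prime by (F2). The module $C/\fp C$ is torsion
free over $\cO/\fp$, hence $g$ and $h$ remain distinct in $\kappa\ten C$,
where $\kappa$ is the field of fractions of $\cO/\fp$. Suppose that
$g-h\in\fm C$, and write $g-h=\sum_{l\in E}c_{l}$ with $c_{l}\in\fm
C^{l}$. By (a), applied to $\kappa\ten C$, the image of $g$ is the sum of
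the images of some of the $c_{l}$. Applying the counit, we get
$1\in\fm+\fp$, which is absurd.

(c) By (a) and (b) all the components of $C$ are independent, so the sum
is direct and $E=G(C)$. By (\ref{expand}) and flatness, $\cm(C^{g})$ lies
in $(C^{g}\ten C)\cap(C\ten C^{g})=C^{g}\ten C^{g}$. Finally, $C/\fm C$
is the sum of the components of the images of the elements of $E$, and by
(a) it has no other grouplike elements.
\end{proof}

\subsection{The groupoid $\cG(A)$}

Let $A$ be an $R$-bialgebroid. Its stalks and its fibers are coalgebras
and right $A$-modules. For $\gamma\in G(A(x))$ and $f\in R$ we have
$\gamma f=\cu(\gamma f)\gamma$ by (\ref{right}). Thus
$f\mapsto\cu(\gamma f)$ is a non-zero character of $R$, that is, the
evaluation at a point $s(\gamma)\in M$. The product $\gamma b\in A(x)$ is
therefore defined for $b\in A(s(\gamma))$. With this product and with
$t(\gamma)=x$, the set
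\[
\cF(A)=\coprod_{x\in M}G(A(x))
\]
is a category over $M$, which we call the {\em fiber category} of $A$.

A germ $g\in G(A_{x})$ has a representative $\tilde g\in A$ which is
grouplike on a neighbourhood of $x$. There the map $\sigma(y)=s(\tilde
g(y))$ is smooth, since $f\circ\sigma=\cu(\tilde gf)$ for all $f\in R$,
and we have $gf=(f\circ\sigma)g$. Put $s(g)=\sigma(x)$ and $t(g)=x$. As
$gN_{s(g)}=0$, the product $gb\in A_{x}$ is defined for $b\in A_{s(g)}$.
So the grouplike germs also form a category over $M$, and $g\mapsto
g(x)$ is a functor from this category to $\cF(A)$.

We call the invertible grouplike germs the {\em arrows} of $A$, and
denote the groupoid of arrows by $\cG(A)$. The equations $gh=1$ and
$hg=1$ persist for nearby germs of representatives. Hence the arrows
form a subsheaf of the sheaf of germs of $A$, their maps $\sigma$ are
local diffeomorphisms, and $\cG(A)$ is an \'etale Lie groupoid. If $A$
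has an antipode, the $S$-invariant arrows form the spectral groupoid used
in \cite{KM13,Mrc07a}, which is an open subgroupoid of $\cG(A)$.

We say that $A$ is {\em pointed at} $x$ if $A_{x}$ is the sum of the
components $A_{x}^{g}$ of the arrows $g$ with target $x$, and {\em
pointed} if this holds for all $x$.

\begin{prop}\label{product}
Let $g\in G(A_{x})$, $y=s(g)$ and $h\in G(A_{y})$.
\begin{enumerate}
\item[(i)] Any composition of $n+1$ operators of the form
$D_{f}(c)=cf-(f\circ\sigma)c$, $f\in R$, vanishes on $(A_{x})^{g}_{n}$.
Moreover, $A_{x}^{g}N_{y}=0$.
\item[(ii)] The resulting product $A_{x}^{g}\times A_{y}\to A_{x}$
satisfies $A_{x}^{g}A_{y}^{h}\subset A_{x}^{gh}$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) By (\ref{right}) we have $D_{f}=(d_{f}\ten\id)\cm$, where the
$\cO_{x}$-linear functional $d_{f}=\cu\circ D_{f}$ vanishes on $g$. The
first claim follows from (\ref{expand}). If $f\in N_{y}$, then
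$D_{f}(c)=cf$, and $f=f\eta^{n}$ for some $\eta\in N_{y}$. This gives the
second claim.

(ii) Let $c\in(A_{x})^{g}_{m}$, and let $b,\tilde h\in A$ satisfy
$b_{y}\in(A_{y})^{h}_{n}$ and $\tilde h_{y}=h$. By (\ref{expand}),
$\cm^{N}(c)$ is a sum of decomposable tensors with at most $m+1$ entries
different from $g$. Likewise, modulo $N_{y}A^{\ten N}$, the element
$\cm^{N}(b)$ is a sum of decomposable tensors with at most $n+1$ entries
different from $\tilde h$. By (i), $\cm^{N}(c)$ annihilates
$N_{y}A^{\ten N}$. Hence $\cm^{N}(cb)=\cm^{N}(c)\cm^{N}(b)$ is a sum of
tensors with at most $m+n+2$ entries different from $gh$, and
$\delta^{N}_{gh}(cb)=0$ for $N>m+n+2$.
\end{proof}

It follows that the component $A^{1}_{x}$ of the unit is a unital
algebra, which contains $\cO_{x}$ and $\Prim(A)_{x}$. For an arrow $g$
from $y$ to $x$, the map
\begin{equation}\label{translation}
A^{1}_{x}\to A^{g}_{x},\qquad c\mapsto cg,
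\end{equation}
is bijective, with inverse $c\mapsto cg^{-1}$. Furthermore, $c\mapsto
gcg^{-1}$ is an isomorphism of algebras $A^{1}_{y}\to A^{1}_{x}$. It
extends the action of $g$ on functions, and it preserves primitive
elements because $\cm$ is multiplicative. Since it is computed by
multiplying representatives in $A$, it defines a continuous action of
$\cG(A)$ on $\Prim(A)$.

Let $\nu\colon\Univ(\cO_{x},\Prim(A)_{x})\to A^{1}_{x}$ be the
homomorphism given by the universal property. The maps
$ug\mapsto\nu(u)g$ on the stalks (\ref{stalk}) send each $u[V]$ to a
continuous section with compact support, so they define a map
\[
\Theta_{A}\colon\cG(A)\ltimes\Univ(\Prim(A))\to A\;.
\]
It respects the coalgebra structures because the arrows are grouplike,
and it is multiplicative because $g\,\nu(u)=\nu(g\cdot u)\,g$. Thus
$\Theta_{A}$ is a homomorphism of bialgebroids, for any $A$.

\subsection{The component of the unit}

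In this subsection $\cO=\cO_{x}$, and $H$ is a flat cocommutative
$\cO$-bialgebroid with $H=H^{1}$. We write $\delta^{n}=\delta^{n}_{1}$
and $H_{n}=H^{1}_{n}$. The module $P$ of primitive elements is the kernel
of the $\cO$-linear map $d(a)=\cm(a)-a\ten1-1\ten a$. The next proof
follows the classical pattern (compare \cite{MoMrc10}), but needs no
assumption on the quotients $H_{n}/H_{n-1}$ for $n\geq2$.

\begin{prop}\label{milnor}
If $P$ is flat, then $\nu\colon\Univ(\cO,P)\to H$ is an isomorphism. In
any case, $\nu$ becomes surjective after localization of the left
$\cO$-modules at a minimal prime of $\cO$.
\end{prop}
\begin{proof}
Let $\Univ^{(n)}$ be the left $\cO$-submodule of $\Univ(\cO,P)$ spanned
by products of at most $n$ elements of $P$. Since $\cm^{n}$ is
multiplicative, $\delta^{n}\nu$ vanishes on $\Univ^{(n-1)}$, and
\begin{equation}\label{symbol}
\delta^{n}(X_{1}\cdots X_{n})=
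\sum_{w\in\mathfrak{S}_{n}}X_{w(1)}\ten\cdots\ten X_{w(n)}
\end{equation}
for $X_{i}\in P$. Suppose that $P$ is flat. Then all the maps $P^{\ten
i}\ten H^{\ten l}\to H^{\ten(i+l)}$ are injective. By (\ref{symbol}), the
composition
\[
\mathrm{Sym}^{n}_{\cO}P\to\Univ^{(n)}/\Univ^{(n-1)}\to H^{\ten n}
\]
is injective. The first map is onto, so the second is injective for
every $n$. Hence $\nu$ is injective.

Let $a\in H_{n}$ with $n\geq1$. The tensor $\delta^{n}(a)$ is symmetric,
and applying $d$ to any one of its factors gives $\delta^{n+1}(a)=0$. If
it lies in $P^{\ten i}\ten H^{\ten(n-i)}$ with $i<n$, we apply $d$ to the
factor $i+1$ and conclude by flatness that it lies in $P^{\ten(i+1)}\ten
H^{\ten(n-i-1)}$. It is therefore a symmetric element of $P^{\ten n}$. By
(\ref{symbol}) there is $u\in\Univ^{(n)}$ with $a-\nu(u)\in H_{n-1}$. As
$H_{0}=\cO$, induction shows that $\nu$ is onto.

The last paragraph uses only (\ref{symbol}) and the coalgebra structure.
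If $\fp$ is a minimal prime, then $\cO_{\fp}$ is a field, so the argument
applies to the coalgebra $H_{\fp}$ and its module of primitive elements
$P_{\fp}$.
\end{proof}

\begin{prop}\label{regular}
Suppose that there are $X_{1},\ldots,X_{r}\in P$ and
$u_{1},\ldots,u_{r}\in\cO$, $r\geq0$, such that $(X_{i}(u_{j}))$ is the
identity matrix and such that any $Y\in P$ with
$Y(u_{1})=\cdots=Y(u_{r})=0$ has zero anchor. Then $P$ is flat.
\end{prop}
\begin{proof}
First let $r=0$, so that the image of $\nu$ commutes with $\cO$. For
$f\in\cO$, the $\cO$-linear functional $d_{f}(a)=\cu(af-fa)$ vanishes on
this image. By Proposition \ref{milnor}, its values on $H$ lie in every
minimal prime of $\cO$, and so they are zero. Now (\ref{right}) shows
that $\cO$ is central, and $H$ is an ordinary bialgebra over $\cO$. We
can thus use the Eulerian idempotent (see \cite{Car07}), the convolution
logarithm
\[
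e=\log(\id)=\sum_{n\geq1}\frac{(-1)^{n-1}}{n}\,\pi_{1}^{*n}\;.
\]
The sum is finite on each $H_{n}$, and $e|_{P}=\id$. The two inclusions
$i_{1},i_{2}\colon H\to H\ten H$ satisfy $i_{1}*i_{2}=i_{2}*i_{1}=\cm$ by
cocommutativity. Therefore $\cm e=\log(i_{1}*i_{2})=i_{1}e+i_{2}e$, which
means that $e(H)\subset P$. So $P$ is a direct summand of $H$, and is
flat.

In general, the maps $D_{j}(a)=au_{j}-u_{j}a$ are commuting, left
$\cO$-linear derivations of $H$. As in Proposition \ref{product}(i), any
composition of $n+1$ of them vanishes on $H_{n}$. Their common kernel $Z$
is a subalgebra containing $\cO$. The left $\cO$-linear map
\[
\Psi\colon Z[\xi_{1},\ldots,\xi_{r}]\to H,\qquad
z\xi_{1}^{n_{1}}\cdots\xi_{r}^{n_{r}}\mapsto
zX_{1}^{n_{1}}\cdots X_{r}^{n_{r}},
\]
intertwines $\partial_{j}=\partial/\partial\xi_{j}$ with $D_{j}$. It is
injective, because its kernel is stable under the $\partial_{j}$ and
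meets $Z$ trivially. To see that any $a\in H$ is in its image, we use
induction on the least $n$ such that all compositions of $n$ of the
$D_{j}$ annihilate $a$. We may then write $D_{j}(a)=\Psi(q_{j})$.
Injectivity gives $\partial_{i}q_{j}=\partial_{j}q_{i}$, so
$q_{j}=\partial_{j}q$ for some polynomial $q$, and $a-\Psi(q)\in Z$.

Hence $Z$ is a direct summand of $H$, and is flat. By (\ref{right}) we
have $\cm D_{j}=(D_{j}\ten\id)\cm=(\id\ten D_{j})\cm$, so
$\cm(Z)\subset(Z\ten H)\cap(H\ten Z)=Z\ten Z$. Thus $Z$ is a bialgebroid
to which the case $r=0$ applies, and $P\cap Z$ is flat. Finally,
$P=(P\cap Z)\oplus\cO X_{1}\oplus\cdots\oplus\cO X_{r}$, where the last
$r$ summands are free.
\end{proof}

\subsection{Collisions of grouplike elements}

We now show how to recognize a pointed bialgebroid from its fibers. We
say that a sequence $\gamma_{n}\in G(A(y_{n}))$ {\em converges} to
$\gamma\in G(A(x))$ if $y_{n}\to x$ and if there are
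$a_{1},\ldots,a_{r}\in A$ and convergent sequences of scalars
$\lambda_{n,i}\to\lambda_{i}$ such that, for large $n$,
\begin{equation}\label{converge}
\gamma_{n}=\sum_{i}\lambda_{n,i}\,a_{i}(y_{n}),\qquad
\gamma=\sum_{i}\lambda_{i}\,a_{i}(x)\;.
\end{equation}
In this case $s(\gamma_{n})\to s(\gamma)$, because
$f(s(\gamma_{n}))=\sum\lambda_{n,i}\cu(a_{i}f)(y_{n})$ for $f\in R$.
Products of composable convergent sequences converge to the product of
the limits: if $\beta_{n}=\sum\mu_{n,j}b_{j}(s(\gamma_{n}))$, then
$\gamma_{n}\beta_{n}=\sum\lambda_{n,i}\mu_{n,j}(a_{i}b_{j})(y_{n})$. A
{\em collision} in $A$ is a sequence of elements of $\cF(A)$, none of
them a unit (that is, an identity morphism), which converges to a unit.

The category $\cF(A)$ is clearly a groupoid if $A$ is an ordinary Hopf
algebra over $R$. More generally, this holds for flat $\times_{R}$-Hopf
algebras in the sense of Schauenburg \cite{Sch00}:

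\begin{prop}\label{galois}
If $A$ is flat and the Galois map $\psi\colon A\ten^{rl}_{R}A\to
A\ten^{ll}_{R}A$, $a\ten b\mapsto\sum a'\ten a''b$, is bijective, then
$\cF(A)$ is a groupoid.
\end{prop}
\begin{proof}
The map $\psi$ induces a bijection $A(x)\ten_{R}A\to A(x)\ten_{k}A(x)$.
For $\gamma\in G(A(x))$, the map $\theta(c)=\cm(c)-\gamma\ten c$ on
$A(x)$ has kernel $k\gamma$. It is right $R$-linear for the action on the
second factor, and $(\id\ten\psi)(\theta\ten\id)=(\theta\ten\id)\psi$. By
flatness, $\psi$ restricts to a bijection $k\gamma\ten_{R}A\to
k\gamma\ten_{k}A(x)$. In other words, $b\mapsto\gamma b$ is an
isomorphism of coalgebras $A(s(\gamma))\to A(x)$, and the preimage of the
unit is a right inverse of $\gamma$. A category in which every morphism
has a right inverse is a groupoid.
\end{proof}

Our analytic tool is Joris' theorem: {\em a function $v$ on a manifold is
smooth if $v^{2}$ and $v^{3}$ are smooth.} See \cite{Jor82} for real and
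\cite{DKP85} for complex functions; the passage from one to several
variables is Boman's theorem \cite{Bom67}. By descending induction, $v$
is smooth as soon as all its sufficiently high powers are. The hypothesis
of the next proposition is the subintegrality condition of Reid, Roberts
and Singh \cite{RRS96}, and the proof is the usual conductor argument for
seminormal rings \cite{Swa80}.

\begin{prop}\label{root}
Let $p$ be a monic polynomial of degree $2r$ whose coefficients are
smooth functions on a manifold $V$. If $\lambda\colon V\to k$ is any
function such that $\lambda(y)$ is a root of $p(y)$ of multiplicity
greater than $r$ for every $y\in V$, then $\lambda$ is smooth.
\end{prop}
\begin{proof}
Put $Q=\C(V)$. The ring of functions $B=Q[\lambda]$ is a finitely
generated $Q$-module, and $\fc=\{b\in B\,|\,bB\subset Q\}$ is an ideal of
both $B$ and $Q$. It is radical in $B$: if $b^{n}\in\fc$ and $b_{1}\in
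B$, then all high powers of $bb_{1}$ lie in $Q$, and so does $bb_{1}$.

Suppose that $\fc\neq Q$, and let $\fp$ be a prime of $Q$ minimal over
$\fc$. Then $\fc_{\fp}=\fp Q_{\fp}$, and $B_{\fp}/\fc_{\fp}$ is a reduced
algebra over the field $\kappa=Q_{\fp}/\fc_{\fp}$, generated by
$\lambda$. So it equals $\kappa[z]/(q)$, where $q$ is square-free and
divides the images of $p,p',\ldots,p^{(r)}$. In characteristic zero $q$
has simple roots, and each of them has multiplicity greater than $r$ in
the image of $p$. Hence $\deg q\leq1$, and
$B_{\fp}=Q_{\fp}+\fc_{\fp}=Q_{\fp}$. This is impossible, since $B/Q$ is
finitely generated and its annihilator $\fc$ lies in $\fp$. Therefore
$B=Q$.
\end{proof}

For the rest of this subsection, let $A$ be a {\em projective}
$R$-bialgebroid whose fibers are {\em cocommutative pointed} coalgebras.
Fix a dual basis, that is, elements $e_{j}\in A$ and $\C(M)$-linear maps
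$\varphi_{j}\colon A\to\C(M)$ such that each $a\in A$ is the finite sum
$\sum\varphi_{j}(a)e_{j}$. It shows that an element of $A^{\ten n}$ which
vanishes in all fibers near $x$ has zero germ at $x$. In particular, $A$
is cocommutative. It also shows that limits in $\cF(A)$ are unique.

For a $\C(M)$-linear map $\varphi\colon A\to\C(M)$ put
$T_{\varphi}=(\varphi\ten\id)\cm$, and write $T_{j}=T_{\varphi_{j}}$.
These operators form a commutative algebra, and
$T_{\varphi}-\varphi(\gamma)$ is locally nilpotent on each component
$A(y)^{\gamma}$. For $a\in A$ we have a finite sum $\cm(a)=\sum e_{j}\ten
T_{j}a$. Hence the module $W_{a}$ of all the elements $T_{\varphi}a$ is
finitely generated, say by $r_{a}\geq1$ elements. It contains $a$ and is
stable under the $T_{\varphi}$. Let $J_{a}$ be the finite set of indices
$j$ with $\varphi_{j}(W_{a})\neq0$.

The image of $W_{a}$ in $A(y)$ is the subcoalgebra generated by $a(y)$.
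Let $\Sigma(a,y)$ be its set of grouplike elements. These are the
$\gamma$ for which $a(y)$ has a non-zero part in $A(y)^{\gamma}$. Since
this subcoalgebra has dimension at most $r_{a}$, we have the uniform
bound
\begin{equation}\label{bound}
\Sigma(a,y)\subset\{\gamma\}\quad\Longrightarrow\quad
\delta_{\gamma}^{r_{a}}(a(y))=0\;\text{ and }\;
(T_{\varphi}-\varphi(\gamma))^{r_{a}}a(y)=0
\end{equation}
for $\gamma\in G(A(y))$. We say that $b\in A$ is {\em concentrated at}
$\gamma\in G(A(x))$ if every sequence $\gamma_{n}\in\Sigma(b,y_{n})$ with
$y_{n}\to x$ converges to $\gamma$.

\begin{prop}\label{concentrated}
Near $x$, any $a\in A$ is a finite sum of elements which are concentrated
at elements of $G(A(x))$. For any $\gamma\in G(A(x))$ there is an element
$c$, concentrated at $\gamma$, with $\cu(c)=1$ near $x$.
\end{prop}
\begin{proof}
For $j\in J_{a}$, the Cayley-Hamilton theorem gives a monic polynomial
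$p_{j}$ over $\C(M)$ with $p_{j}(T_{j})W_{a}=0$. Over the Henselian ring
$\cO_{x}$ it is a product of pairwise comaximal monic factors, each of
which reduces at $x$ to a power of an irreducible polynomial over $k$.
The corresponding idempotents are polynomials in the $T_{j}$. They
decompose $a$ near $x$ into finitely many elements $b\in W_{a}$, each of
which satisfies equations
\begin{equation}\label{factor}
q_{j}(T_{j})\,b=0,\qquad j\in J_{a},
\end{equation}
near $x$, where $q_{j}$ is one of the factors of $p_{j}$. We discard the
summands with $b_{x}=0$. For each remaining $b$ there exist sequences
$\gamma_{n}\in\Sigma(b,y_{n})$ with $y_{n}\to x$, and any such sequence
satisfies
\[
\gamma_{n}=\sum_{j\in J_{a}}\varphi_{j}(\gamma_{n})\,e_{j}(y_{n})\;.
\]
For large $n$ the scalar $\varphi_{j}(\gamma_{n})$ is a root of
$q_{j}(y_{n})$. These scalars are therefore bounded, and accumulate only
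at roots of $q_{j}(x)$ in $k$. There is at most one such root, so they
converge to it; call it $\lambda_{j}$. The element
$\gamma_{b}=\sum\lambda_{j}e_{j}(x)$ does not depend on the sequence. It
is grouplike, as one sees by passing to the limit in the coordinates of
the equations $\cm(\gamma_{n})=\gamma_{n}\ten\gamma_{n}$ and
$\cu(\gamma_{n})=1$. So $b$ is concentrated at $\gamma_{b}$.

Now choose $a$ with $a(x)=\gamma$. As $\gamma$ is a common eigenvector of
the $T_{j}$, one of the summands satisfies $b(x)=\gamma$. The constant
sequence shows that $\gamma_{b}=\gamma$, and we take $c=b/\cu(b)$ near
$x$.
\end{proof}

\begin{prop}\label{pointed}
The bialgebroid $A$ is pointed if and only if $\cF(A)$ is a groupoid and
$A$ has no collisions.
\end{prop}
\begin{proof}
Suppose that $A$ is pointed. By Proposition \ref{components} every
element of $\cF(A)$ is the value of an arrow, so $\cF(A)$ is a groupoid.
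Suppose that (\ref{converge}) is a collision, with $\gamma=1$. Near $x$
write $a_{i}=\sum_{g\in E}a_{i}^{g}$ with $\delta^{N}_{g}(a_{i}^{g})=0$,
where $E$ is a finite set of grouplike sections which contains $1$ and
whose values at $x$ are distinct. After passing to a subsequence, the set
$E_{1}=\{g\in E\,|\,g(y_{n})=1\}$ does not depend on $n$. The part of
$\gamma_{n}$ in $A(y_{n})^{1}$ is zero, so
\[
\sum_{g\in E_{1}}\sum_{i}\lambda_{n,i}\,\cu(a_{i}^{g})(y_{n})=0\;.
\]
But $\sum_{i}\lambda_{i}a_{i}^{g}(x)$ is the part of $1$ in
$A(x)^{g(x)}$, and $1\in E_{1}$. The left hand side thus tends to $1$, a
contradiction.

We prove the converse in three steps.

(a) {\em If $\gamma_{n},\gamma'_{n}\in G(A(y_{n}))$ both converge to
$\gamma$, then $\gamma_{n}=\gamma_{n}'$ for large $n$.} By Proposition
\ref{concentrated} there is an element $c$ concentrated at $\gamma^{-1}$
which vanishes nowhere near $s(\gamma)$. For large $n$ we can thus choose
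$\beta_{n}\in\Sigma(c,s(\gamma_{n}))$, and $\beta_{n}\to\gamma^{-1}$. The
sequence $\gamma_{n}\beta_{n}$ converges to a unit, so
$\beta_{n}=\gamma_{n}^{-1}$ for large $n$. Then $\beta_{n}\gamma'_{n}$ is
defined and converges to a unit as well, which proves the claim.

(b) Fix $\gamma\in G(A(x))$, and choose $c$ concentrated at $\gamma$ with
$\cu(c)=1$ near $x$. By (a), for all $y$ in a small open neighbourhood
$V$ of $x$ the set $\Sigma(c,y)$ has exactly one element
\[
g(y)=\sum_{j\in J_{c}}\lambda_{j}(y)\,e_{j}(y),\qquad
\lambda_{j}(y)=\varphi_{j}(g(y))\;.
\]
We claim that {\em each $\lambda_{j}$ is smooth.} The polynomials
$f_{n}(z)=\cu((z-T_{j})^{n}c)$ have smooth coefficients on $V$, are monic
of degree $n$, and satisfy $f_{n}'=nf_{n-1}$. By (\ref{bound}) they
vanish at $\lambda_{j}$ for $n\geq r=r_{c}$. Hence $\lambda_{j}$ is
everywhere a root of $f_{2r}$ of multiplicity greater than $r$, and
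Proposition \ref{root} applies. So $g$ is a section of $A$ over $V$. It
is grouplike in each fiber, and therefore $g_{x}\in G(A_{x})$.

(c) If $b$ is any element concentrated at $\gamma$, then (a) shows that
$\Sigma(b,y)\subset\{g(y)\}$ for $y$ near $x$. By (\ref{bound}),
$\delta_{g}^{r_{b}}(b)$ vanishes in all fibers near $x$, so $b_{x}$ lies
in the component of $g_{x}$. By Proposition \ref{concentrated}, every
stalk of $A$ is now the sum of its components. Proposition
\ref{components} shows that the functor from grouplike germs to $\cF(A)$
is bijective, so all grouplike germs are arrows.
\end{proof}

\begin{prop}\label{generic}
If $\cF(A)$ is a groupoid and $A$ is countably generated as a left
module, then $A$ is pointed at all points outside a meagre subset of $M$.
\end{prop}
\begin{proof}
Let $a$ be one of countably many generators, and use the notation from
the proof of Proposition \ref{concentrated}. The number of distinct
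complex roots of each $p_{j}$ is locally constant on a dense open set.
Let $x$ be a point of this set. On a small open neighbourhood $V$ of $x$
we have $a=\sum b$, and the factors in (\ref{factor}) have the form
$q_{j}=(z-\lambda_{j})^{m_{j}}$, with $\lambda_{j}\colon V\to k$
necessarily smooth. For each summand $b$, the section
$g=\sum\lambda_{j}e_{j}$ then satisfies $\Sigma(b,y)\subset\{g(y)\}$ on
$V$. On the open set $V_{b}=\{y\in V\,|\,b(y)\neq0\}$ the section $g$ is
grouplike, and $b_{y}$ lies in the component of $g_{y}$ by (\ref{bound}).
At points of $V$ outside the closure of $V_{b}$ the germ of $b$ is zero,
and the boundary of $V_{b}$ is nowhere dense.

Countably many sets $V$ suffice for each generator. We obtain countably
many grouplike sections $g_{n}$, defined on open sets $V_{n}$, and a
meagre set $Y\subset M$ such that for $x\notin Y$ the stalk $A_{x}$ is
the sum of the components of the germs $(g_{n})_{x}$.

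Consider the smooth maps $\sigma_{n}=s\circ g_{n}\colon V_{n}\to M$. The
assignment $y\mapsto g_{n}(y)^{-1}$ embeds $\sigma_{n}^{-1}(z)$ into
$G(A(z))$, which is countable because $A(z)$ has countable dimension. By
the constant rank theorem, $\sigma_{n}$ is thus a local diffeomorphism on
the dense open set where its rank is locally constant. It follows that
$Y'=Y\cup\bigcup_{n}\sigma_{n}^{-1}(Y)$ is meagre.

Let $x\in V_{n}\setminus Y'$, $g=(g_{n})_{x}$ and $y=s(g)$. Proposition
\ref{components} applies to both $A_{x}$ and $A_{y}$. It gives $h\in
G(A_{y})$ with $h(y)=g(x)^{-1}$, and it shows that $gh$ and $hg$ are
units, since their values are. So $g$ is an arrow.
\end{proof}

\subsection{The structure theorem}

We can now combine the results of this section. Note that the assumption
on $\Prim(A)$ in part (1) is empty if the anchor has constant rank, for
instance if it is zero or transitive.

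\begin{theo}\label{main}
Let $A$ be a Hopf $\Cc(M)$-algebroid, or merely a $\Cc(M)$-bialgebroid,
which is flat as a left $\Cc(M)$-module.

{\rm (1)} Suppose that $\Prim(A)_{x}$ is flat at each singular point $x$.
Then the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\Theta_{A}\colon\cG(A)\ltimes\Univ(\Prim(A))\to A$ is an
isomorphism.
\item[(ii)] $\Theta_{A}$ is surjective.
\item[(iii)] $A$ is cocommutative and pointed.
\end{enumerate}
If $A$ is projective, they are also equivalent to:
\begin{enumerate}
\item[(iv)] The fibers of $A$ are cocommutative pointed coalgebras,
$\cF(A)$ is a groupoid, and $A$ has no collisions.
\end{enumerate}
Under these conditions $\Prim(A)$ is flat, and any antipode $S$ of $A$
corresponds to the antipode of the twisted tensor product given by
Proposition \ref{antipode}{\rm (ii)} with $\chi=\cu\circ
S\circ\Theta_{A}$.

{\rm (2)} Suppose that $A$ is projective and countably generated as a
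left module, that its fibers are cocommutative and pointed, and that
$\cF(A)$ is a groupoid. Then $(\Theta_{A})_{x}$ is an isomorphism for all
$x$ outside a meagre subset of $M$.
\end{theo}
\begin{proof}
We begin with a statement about one stalk. Suppose that $A$ is
cocommutative and pointed at $x$, and that either $x$ is regular or
$\Prim(A)_{x}$ is flat. By Proposition \ref{components},
\[
A_{x}=\bigoplus_{g\in\cG(A),\;t(g)=x}A_{x}^{g}\;,
\]
and $H=A_{x}^{1}$ is a flat cocommutative $\cO_{x}$-bialgebroid with
$H=H^{1}$ and with primitive elements $P=\Prim(A)_{x}$. Suppose that $x$
is regular, with anchor of rank $r$. Choose $X_{1},\ldots,X_{r}\in P$
whose anchors are independent at $x$, and coordinate functions
$u_{1},\ldots,u_{r}$ such that the matrix $(X_{i}(u_{j}))$ is invertible.
After a linear change of the $X_{i}$ it is the identity matrix. The
anchors of the $X_{i}$ span the image of the anchor at all points near
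$x$, so Proposition \ref{regular} applies. Thus $P$ is flat in both
cases, and $\nu\colon\Univ(\cO_{x},P)\to H$ is bijective by Proposition
\ref{milnor}. By (\ref{translation}), $(\Theta_{A})_{x}$ maps each
summand $\Univ_{x}g$ of (\ref{stalk}) bijectively onto $A_{x}^{g}$, so it
is an isomorphism.

This proves (iii)$\Rightarrow$(i) and the flatness of $\Prim(A)$.
Together with Proposition \ref{generic} it also proves (2), because the
set of singular points is nowhere dense. The implication
(i)$\Rightarrow$(ii) is trivial. If (ii) holds, then $A$ is the image of
a cocommutative coalgebra, and $A_{x}=\sum\nu(\Univ_{x})g\subset\sum
A_{x}^{g}$ with the sums over arrows, which gives (iii). The fibers of a
cocommutative pointed bialgebroid are cocommutative and are sums of their
components, so the equivalence of (iii) and (iv) is Proposition
\ref{pointed}. The claim about $S$ follows by applying Proposition
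\ref{antipode}(ii) to $\Theta_{A}^{-1}S\Theta_{A}$.
\end{proof}

For $k=\CC$, a cocommutative projective bialgebroid with bijective Galois
map automatically has pointed fibers, and $\cF(A)$ is a groupoid by
Proposition \ref{galois}. Condition (iv) then says only that there are no
collisions, and part (2) needs only countable generation.

\begin{ex}\rm
(1) Let $A$ satisfy the hypotheses of the structure theorem of
\cite{KM13}. Since $\Prim(A)$ is $S$-invariant, its anchor is zero
\cite[Section 4.1]{KM13}, and there are no singular points. The
hypothesis on the stalks implies (ii), and by Proposition
\ref{components} all arrows are $S$-invariant. We recover that theorem,
without using the local freeness or the rank of $\Prim(A)$, or the
directness of the decomposition of the stalks.

(2) Let $A=G\ltimes\Univ(L)$ with $L$ locally free. By Rinehart's
Poincar\'e-Birkhoff-Witt theorem \cite{Rin63}, each $\Univ_{x}$ is a free
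module whose primitive elements are $L_{x}$ (see \cite{MoMrc10}). So $A$
is locally free, cocommutative and pointed, and Proposition
\ref{components} gives $\cG(A)=G$ and $\Prim(A)=L$. Consequently, these
twisted tensor products are exactly the flat cocommutative pointed
bialgebroids with locally free $\Prim(A)$, and all of them admit
antipodes. The convolution bialgebras of \cite{KM22} are those for which
$\Prim(A)$ is the module of compactly supported sections of a vector
bundle.
\end{ex}

The last examples show the limits of the theorem. In all of them $M=\RR$,
with coordinate $t$, and the anchor of $\Prim(A)$ is zero.

\begin{ex}\rm
(1) {\em Collisions must be excluded, even in finite rank.} Consider the
operators $w(f)(t)=f(-t)$ and $\partial=t^{-1}(1-w)$ on $R$. They satisfy
$\partial^{2}=0$ and $\partial f=\partial(f)+w(f)\partial$. The algebra
$A=R\oplus R\partial$ is a smooth version of the simplest nil Hecke ring
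\cite{KosKum86}. It is a projective cocommutative Hopf algebroid, with
\[
\cm(\partial)=\partial\ten1+1\ten\partial-t\,\partial\ten\partial,\qquad
\cu(\partial)=0,\qquad S(\partial)=\partial\;,
\]
and $\Prim(A)=0$. The fibers are pointed. Their grouplike elements are
the values of $1$ and of $w=1-t\partial$, which form a groupoid and
collide at $t=0$. The germ of $\partial$ at $0$ is not in the image of
$\Theta_{A}$.

(2) {\em The exceptional set in Theorem \ref{main}(2) can be dense.} For
$q\in\QQ$ let
\[
B_{q}=k[t,z,\bar z]/(z+\bar z+(t-q)z\bar z),\qquad
\cm(z)=z\ten1+1\ten z+(t-q)\,z\ten z,
\]
with $S(z)=\bar z$. This Hopf algebra over $k[t]$ describes the familiar
degeneration of the multiplicative group to the additive group. It is a
free module, with basis $(z\bar z)^{n}$, $z(z\bar z)^{n}$, $n\geq0$. Its
fiber is $k[z]$ at $t=q$ and the group algebra of $\mathbb{Z}$ elsewhere.
So $A=R\ten_{k[t]}\bigotimes_{q}B_{q}$ satisfies the hypotheses of
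Theorem \ref{main}(2). At each rational point $q$, the grouplike germs
$1$ and $1+(t-q)z$ from $B_{q}$ are distinct and have the same value. By
Proposition \ref{components}, $(\Theta_{A})_{q}$ is not surjective.

(3) {\em In (iv), projectivity cannot be weakened to local freeness.} Let
$B_{0}^{+}$ be the kernel of the counit of $B_{0}$. The Hopf algebra
$A=R\oplus(\cO_{0}\ten_{k[t]}B_{0}^{+})$ over $R$ has the free stalks
$\cO_{0}\ten_{k[t]}B_{0}$ at $0$ and $\cO_{x}$ at $x\neq0$. Its fibers
are $k[z]$ and $k$, so $\cF(A)$ consists of units and (iv) holds. As in
the previous example, $\Theta_{A}$ is not surjective.
\end{ex}

\end{document}
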